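\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title{The edge of multilevel Dyson Brownian motions up to and at the $N^{2/3}$ scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorin and Shkolnikov proved that, for $\beta\ge4$, finitely many spacings at the edge of a multilevel Dyson Brownian motion converge weakly, on bounded time intervals, to those of a particle system with local interactions. We show for all $\beta\ge2$ that the approximation holds in total variation, on $K$ levels and over a time $T$, with error $O(\sqrt{(K+T)N^{-2/3}})$. The range $K+T=o(N^{2/3})$ is optimal. On the scale $N^{2/3}$ the approximation survives in the form of contiguity. This yields the joint limit of the edge in level and time on the Tracy--Widom scale: it is the Airy$_\beta$ line ensemble, transported along characteristics.
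\end{abstract}

\maketitle

\section{Introduction}

This article determines how far the edge of a general $\beta$ random matrix model can be described by a particle system with local interactions. For $\beta=2$ such a description is exact. In Warren's process of interlacing Brownian motions \cite{Wa} every level is a Dyson Brownian motion, while the rightmost particles of the levels form a Brownian TASEP. Gorin and Shkolnikov \cite{GS1} introduced a general $\beta$ version of this process, and Budway and Shkolnikov \cite{BS} completed its construction for all $\beta>2$.

We put $\theta=\beta/2$ and number the particles $X^n_1\ge X^n_2\ge\dots\ge X^n_n$ of level $n$ \emph{from the right}. For $\beta>2$ the \emph{multilevel Dyson Brownian motion} starts from zero and solves
\begin{equation}\label{SDE}
\dd X^n_i=(\theta-1)\bigg(\sum_{k=1}^{n-1}\frac1{X^n_i-X^{n-1}_k}-\sum_{k\ne i}\frac1{X^n_i-X^n_k}\bigg)\dd t+\dd W^n_i,\qquad 1\le i\le n,
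\end{equation}
with independent standard Brownian motions $W^n_i$. For $\beta=2$ we take Warren's process.

Although the interactions in \eqref{SDE} are global, it was discovered in \cite{GS2} that they become local at the edge. The limit is described by
\begin{equation}\label{Z}
Z_0(t)=\theta t+B_0(t),\qquad \dd Z_j=\frac{(\theta-1)\,\dd t}{Z_j-Z_{j-1}}+\dd B_j,\quad j\ge1.
\end{equation}
Here the $B_j$ are independent standard Brownian motions, and the initial spacings $Z_j(0)-Z_{j-1}(0)$ are i.i.d., independent of the $B_j$, with the Gamma law
\[
\gamma(\dd s)=\frac{\theta^\theta}{\Gamma(\theta)}\,s^{\theta-1}e^{-\theta s}\,\dd s.
\]
For $\theta=1$ the singular drift is replaced by the reflection of $Z_j$ on $Z_{j-1}$. The main theorem of \cite{GS2} (Theorem 4.1 there) states that for $\beta\ge4$ a fixed number of the spacings $X^n_1-X^{n-1}_1$ below level $N$, observed from time $N/\theta$ on, converge weakly to the spacings of \eqref{Z}.

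Later work concerns either a fixed time or a coarser scale. Huang \cite{Hu} found independent Gamma spacings for the extreme eigenvalues of finitely many minors of a Wigner matrix. Bao and Xu \cite{BX} proved a law of the fractional logarithm across the levels at a fixed time. On the Tracy--Widom scale a single level converges to the Airy$_\beta$ line ensemble \cite{La,HZ,GXZ}, and so does the array at a single time \cite{GXZ}. We are not aware of an earlier extension of the dynamic theorem of \cite{GS2} to $2<\beta<4$ or to growing windows.

\medskip

Throughout, $\ell=N^{1/3}$ and $t_0=N/\theta$. For an integer $K\ge1$ and $T\ge0$ we consider the processes
\[
U^i_j(t)=X^{N+j}_i(t_0+t)-X^N_i(t_0),\qquad 0\le j\le K,\quad 0\le t\le T,
\]
which record the $i$-th particles from the right. Let $Q$ be the law of $(Z_j(t))_{j\le K,\,t\le T}$, and set
\[
P_N=\Law\big(X^N(t_0),U^1,\dots,U^m\big),\qquad Q_N=\Law\big(X^N(t_0)\big)\otimes Q^{\otimes m}.
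\]

\begin{theorem}\label{T1}
For every $\beta\ge2$ and $m\ge1$ there is a constant $C$ such that for all $N\ge m$, $K\ge1$ and $T\ge0$,
\[
\TV(P_N,Q_N)\le C\,\sqrt{\frac{K+T}{N^{2/3}}}.
\]
\end{theorem}

Thus the first $m$ particles of the levels move as $m$ independent copies of \eqref{Z}, independently of the entire initial configuration of level $N$. Taking $m=1$, fixing $K$ and $T$, and passing to spacings gives the theorem of \cite{GS2}, now for all $\beta\ge2$. Other ratios of time to level follow by Brownian scaling.

The next result shows that the size of the window cannot be improved, and describes what remains true at the threshold.

\begin{theorem}\label{T2}
Let $\beta\ge2$ and $m\ge1$, let $K$ and $T$ depend on $N$, and put $\eta_N=(K+T)N^{-2/3}$.
\begin{enumerate}
\item[(a)] If $\eta_N$ is bounded, then $P_N$ is contiguous with respect to $Q_N$: for any events $A_N$, the relation $Q_N(A_N)\to0$ implies $P_N(A_N)\to0$.
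\item[(b)] The distance $\TV(\Law(U^1),Q)$ tends to $0$ if and only if $\eta_N\to0$. It tends to $1$ if $\eta_N\to\infty$.
\end{enumerate}
\end{theorem}

Contiguity lets us transfer properties of \eqref{Z} to the Tracy--Widom scale. The question of the joint limit in level and time on this scale was raised in \cite{GS2}. The method of \cite{GXZ} reaches points whose levels decrease while their times increase, but not the full distribution, see \cite[Remark 1.7]{GXZ}. For $(u,v)\in\rr^2$ define
\[
\mathcal X^N_i(u,v)=N^{-1/3}\big(X^n_i(t)-2\sqrt{\theta nt}\big),\qquad n=N+\lfloor uN^{2/3}\rfloor,\quad t=\frac{N+vN^{2/3}}{\theta}.
\]
By \cite[Theorem 1.6]{GXZ}, the processes $\mathcal X^N_i(0,\cdot)$ converge in distribution to the curves $\mathcal A^\beta_i$ of the Airy$_\beta$ line ensemble, locally uniformly and jointly in finitely many $i$.

\begin{theorem}\label{T3}
For every $\beta\ge2$, $i\ge1$ and $R>0$,
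\begin{equation}\label{slow}
\sup_{|u|,|v|\le R}\big|\mathcal X^N_i(u,v)-\mathcal X^N_i(0,v-u)\big|\longrightarrow0\quad\text{in probability}.
\end{equation}
Consequently, the fields $\mathcal X^N_i(u,v)$ converge in distribution to $\mathcal A^\beta_i(v-u)$, locally uniformly on $\rr^2$ and jointly in finitely many $i$.
\end{theorem}

\begin{rmk}
The proof of \eqref{slow} does not use \cite{GXZ}. It therefore gives a pathwise reason for the fact, established there through moment formulas, that the corners process and Dyson Brownian motion have the same edge limit. Statements like \eqref{slow} are known in the KPZ literature as slow decorrelation \cite{Fe,CFP}. Theorem \ref{T2}(a) is a relative of the Brownian absolute continuity of the Airy$_2$ line ensemble \cite{CH}.
\end{rmk}

\begin{rmk}
We do not treat $\beta<2$. In that range the multilevel process is, to our knowledge, available only as a subsequential limit \cite{GS1}, and the monotonicity used below fails. We also do not claim that the exponent $1/2$ in Theorem \ref{T1} is optimal.
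\end{rmk}

Section \ref{S2} collects the facts we need about $X$ and a comparison principle. Section \ref{S3} contains the estimates at a fixed time, which rest on the optimal local law of \cite{BMP}. In Section \ref{S4} we prove the three theorems, using relative entropy in place of the martingale problems of \cite{GS2}. The appendix, Section \ref{S5}, establishes the properties of \eqref{Z} used in these proofs and does not depend on Section \ref{S4}.

\section{Preliminaries}\label{S2}

We take the following statement as the definition of $X$.

\begin{proposition}[{\cite{Wa} for $\beta=2$, \cite[Theorem 1.1]{BS} for $\beta>2$}]\label{P:X}
For $\beta\ge2$ there is a continuous process $X$, unique in law, with $X(0)=0$, $X^n_{i+1}\le X^{n-1}_i\le X^n_i$, and the following properties.
\begin{enumerate}
\item[(i)] If $\theta>1$, it is a weak solution of \eqref{SDE}. If $\theta=1$, then $X^n_i$ is the Brownian motion $W^n_i$ reflected on $X^{n-1}_i$ and $X^{n-1}_{i-1}$.
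\item[(ii)] For $t>0$ the array $X(t)$ is the Hermite $\beta$ corners process of variance $t$. That is, its levels form a Markov chain, each level has density proportional to $\prod_{a<b}(x_a-x_b)^\beta\prod_ae^{-x_a^2/2t}$, and the density of $\lambda=X^n(t)$ given $\mu=X^{n-1}(t)$ is proportional, on the interlacing region, to
\begin{equation}\label{kernel}
\prod_{a<b}(\lambda_a-\lambda_b)\prod_{a,b}|\lambda_a-\mu_b|^{\theta-1}\prod_ae^{-\lambda_a^2/2t}.
\end{equation}
\item[(iii)] Each level is, in its own filtration, a Dyson Brownian motion:
\begin{equation}\label{DBM}
\dd X^n_i=\theta\sum_{k\ne i}\frac{\dd t}{X^n_i-X^n_k}+\dd \widehat B^n_i.
\end{equation}
\end{enumerate}
\end{proposition}

Equation \eqref{DBM} has a unique strong solution, whose coordinates are distinct at all positive times \cite[Proposition 4.3.5]{AGZ}. We will also use the classical form of \eqref{kernel} as a secular equation, see \cite{FR}: in the expansion
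\begin{equation}\label{secular}
F(z):=\frac{\prod_k(z-\lambda_k)}{\prod_k(z-\mu_k)}=z-g-\sum_{k=1}^{n-1}\frac{\xi_k}{z-\mu_k}
\end{equation}
the variables $g,\xi_1,\dots,\xi_{n-1}$ are independent of each other and of $\mu$, with $g\sim N(0,t)$ and $\xi_k/(\theta t)\sim\gamma$.

With the convention $\mu_n=-\infty$, put
\[
J=\bigcup_{k=1}^n[\mu_k,\lambda_k],\qquad J_i=\bigcup_{k\ne i}[\mu_k,\lambda_k]\subset(-\infty,\lambda_{i+1}]\cup[\mu_{i-1},\infty),
\]
where the second half-line is absent for $i=1$. Describing interlacing sequences through such a set goes back to Kerov \cite{Ke}. For $i<n$ and real $y\notin J_i$ we have
\begin{equation}\label{Jid}
\sum_{k\ne i}\frac1{y-\lambda_k}-\sum_{k\ne i}\frac1{y-\mu_k}=\int_{J_i}\frac{\dd u}{(y-u)^2}.
\end{equation}

\medskip

Next we fix some terminology for \eqref{Z}. A \emph{push} for a continuous function $r\ge0$ is a continuous nondecreasing function $A$ such that $\dd A=(\theta-1)\dd t/r$ if $\theta>1$, and $\dd A$ is carried by $\{r=0\}$ if $\theta=1$. Continuous functions $y_0\le y_1\le\dots\le y_K$ form a \emph{subsolution} driven by $w_1,\dots,w_K$ if, at positive times,
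\[
\dd y_j=\dd w_j+\dd A_j-\dd D_j,\qquad 1\le j\le K,
\]
where $A_j$ is a push for $y_j-y_{j-1}$ and $D_j$ is continuous and nondecreasing. They form a \emph{solution} if all $D_j$ vanish. The \emph{boundary} is the set of pairs $(j,t)$ with $j=0$ or $t=0$.

By \eqref{Jid}, the $i$-th particles of consecutive levels of $X$ form a subsolution driven by the $W^n_i$. For $\theta>1$ its error terms are
\begin{equation}\label{delta}
\dd D=(\theta-1)\,\delta^n_i(t)\,\dd t,\qquad \delta^n_i(t)=\int_{J_i}\frac{\dd u}{(\lambda_i-u)^2}.
\end{equation}
For $\theta=1$ the term $D$ grows only when $X^n_i=X^{n-1}_{i-1}$.

\begin{lemma}\label{L:comp}
Let $y$ be a subsolution and $y'$ a solution, driven by the same functions. If $y\le y'$ on the boundary, then $y\le y'$ everywhere.
\end{lemma}

\begin{proof}
Suppose that $y_{j-1}\le y'_{j-1}$. On an interval where $y_j>y'_j$ we have $y_j-y_{j-1}>y'_j-y'_{j-1}\ge0$. Hence $\dd A_j\le\dd A'_j$ there, and $y_j-y'_j$ does not increase. Since $y_j(0)\le y_j'(0)$, no such interval exists.
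\end{proof}

In particular, there is at most one solution with given initial spacings $s=(s_1,\dots,s_K)$, driving functions $w_1,\dots,w_K$, and $y_0(t)=\theta t+w_0(t)$. We denote it by $\Psi(s,w)$. The graph of $\Psi$ is a Borel set, so by the Lusin--Souslin theorem $\Psi$ is a Borel map on a Borel domain. We extend it arbitrarily outside this domain. By Lemma \ref{L:Burke} below the input of \eqref{Z} lies in the domain almost surely, and $Q$ is the image under $\Psi$ of the product of $\gamma^{\otimes K}$ and Wiener measure.

The next lemma allows us to use \eqref{DBM} on level $N$ together with \eqref{SDE} above it.

\begin{lemma}\label{L:filt}
The increments after time $t_0$ of $(\widehat B^N,W^{N+1},\dots,W^{N+K})$ form a standard Brownian motion independent of $\mathcal G_0=\sigma(X^N(t_0),\dots,X^{N+K}(t_0))$. After time $t_0$, the levels $N,\dots,N+K$ are adapted to the completed filtration generated by $\mathcal G_0$ and this Brownian motion.
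\end{lemma}

\begin{proof}
Given $X^n(t_0)$, the path of $X^{n-1}$ and the increments of $W^n$, the equation for level $n$ has at most one interlacing solution with distinct coordinates. Indeed, let $\lambda,\lambda'$ be two of them. The terms $(\theta-1)/(\lambda_i-\mu_k)$ are nonincreasing in $\lambda_i$ on its interlacing interval, so they contribute nonpositively to $\dd|\lambda-\lambda'|^2$. The same holds for the reflection terms. The remaining terms are Lipschitz along the two paths on bounded time intervals, and Gronwall's inequality gives $\lambda=\lambda'$. As for $\Psi$, it follows that level $n$ is a nonanticipating measurable function of these data. Together with strong uniqueness for \eqref{DBM}, this proves adaptedness.

It also shows that the path of level $N$ after $t_0$ is a function of the levels $n\le N$ at time $t_0$ and the subsequent increments of $W^n$, $n\le N$. Given $X^N(t_0)$, these data, the levels $n>N$ at time $t_0$, and the increments of $W^n$, $n>N$, are independent, by Proposition \ref{P:X}(ii). Finally, the increments of $\widehat B^N$ are a function of the path of level $N$, and they are independent of $X^N(t_0)$ by Proposition \ref{P:X}(iii).
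\end{proof}

We write $H(\cdot\,|\,\cdot)$ for relative entropy. Besides its chain rule, its convexity and its monotonicity under maps, we use the inequalities
\begin{equation}\label{ent}
\TV(\nu,\nu')\le\sqrt{H(\nu|\nu')/2},\qquad \nu(A)\le\frac{H(\nu|\nu')+\log2}{\log(1/\nu'(A))}.
\end{equation}
We also need a standard consequence of Girsanov's theorem, see \cite{Fo}. If $W$ is a Brownian motion in a filtration $(\mathcal G_t)$, $h$ is progressively measurable, and $\zeta$ is $\mathcal G_0$-measurable, then on $[0,T]$
\begin{equation}\label{Gir}
H\Big(\Law\big(\zeta,\,W+{\textstyle\int_0^\cdot}h\,\dd t\big)\,\Big|\,\Law(\zeta)\otimes\Law(W)\Big)\le\frac12\,\ev\int_0^T|h|^2\,\dd t.
\end{equation}

\section{Estimates for the fixed time distribution}\label{S3}

Fix $m\ge1$ and $L\ge1$, and let $N$ be large. In this section $N\le n\le N+L\ell^2$ and $t_0\le t\le t_0+L\ell^2$. We write $\lambda=X^n(t)$ and $\mu=X^{n-1}(t)$, we let $x$ stand for either of them, and we put
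\[
z=2\sqrt{\theta nt}+\ii\ell,\qquad s_i=\lambda_i-\mu_i,\qquad G(x)=\min(\ell,\,x_1-x_2,\,\dots,\,x_{m+1}-x_{m+2}).
\]
Constants $C$ depend only on $\beta,m,L$. The symbol $\Xi$ denotes a random variable $\Xi\ge2$, changing from line to line, whose $p$-th moment is bounded in terms of $\beta,m,L,p$ for every $p$. In statements that involve only $x$, it is a function of $x$. The section has four results.

\begin{lemma}\label{L:loc}
For $i\le m+2$,
\[
\Big|\sum_k\frac1{z-x_k}-1\Big|\le\frac\Xi\ell,\qquad \sum_k\frac1{|z-x_k|^2}\le\frac\Xi{\ell^2},\qquad |z-x_i|\le\Xi\,\ell.
\]
\end{lemma}

\begin{lemma}\label{L:J}
We have $\int_J|z-u|^{-2}\,\dd u\le\Xi/\ell^2$, and $s_i\le\Xi$ for $i\le m+2$.
\end{lemma}

\begin{lemma}\label{L:gap}
We have $\ev\,G(x)^{-5/2}\le C\ell^{-5/2}$ and, for $i\le m+1$,
\[
\ev\Big(\sum_{k\ne i}\frac1{x_i-x_k}-1\Big)^2\le\frac C{\ell^2}.
\]
\end{lemma}

\begin{proposition}\label{P:static}
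Let $K\le L\ell^2$, and let $s$ be the array of spacings $X^n_i(t_0)-X^{n-1}_i(t_0)$ with $i\le m+1$ and $N<n\le N+K$. There is an array $\tilde s$, measurable with respect to $\mathcal G_0$ and auxiliary independent random variables, such that
\[
\pp(\tilde s\ne s)\le CK\ell^{-9/4},\qquad H\Big(\Law(X^N(t_0),\tilde s)\,\Big|\,\Law(X^N(t_0))\otimes\gamma^{\otimes(m+1)K}\Big)\le CK\ell^{-2}.
\]
\end{proposition}

We rely on two known estimates. Let $\hat x=X^n(t)/\sqrt{\theta nt}$, whose law does not depend on $t$. Put $S(w)=\frac1n\sum_k(\hat x_k-w)^{-1}$, and let $S_{\rm sc}$ be the Stieltjes transform of the semicircle law on $[-2,2]$. By \cite[Theorem 1.1 and Remark 1.3]{BMP} there is $b_0>0$ such that
\begin{equation}\label{BMP}
\|S(a+\ii b)-S_{\rm sc}(a+\ii b)\|_{L^p}\le\frac{C_p}{nb},\qquad 0<b\le b_0,\quad|a|\le2+b,\quad p\ge1.
\end{equation}
By \cite[Theorem 1 and (1.4)]{LR},
\begin{equation}\label{LR}
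\pp\big(\max_k|\hat x_k|>2+\rho\big)\le C\exp\big(-n\max(\rho^{3/2},\rho^2)/C\big),\qquad\rho>0.
\end{equation}

\begin{proof}[Proof of Lemma \ref{L:loc}]
Let $x=\lambda$; the proof for $\mu$ is the same. The point $w=z/\sqrt{\theta nt}$ satisfies $|w-2|\asymp\operatorname{Im}w\asymp\ell^{-2}$ and lies in the region of \eqref{BMP}. Moreover, $S_{\rm sc}(w)=-1+O(\ell^{-1})$ and $\sqrt{n/(\theta t)}=1+O(\ell^{-1})$. Since $\sum_k(z-x_k)^{-1}=-\sqrt{n/(\theta t)}\,S(w)$, the first bound follows. The second is its imaginary part divided by $\ell$.

For the third bound, \eqref{LR} controls the upper tail of $\hat x_i$. Suppose that $\hat x_i\le2-2\rho$ with $0<\rho\le\min(b_0,1)$. Then $(\hat x_k-2)^2+\rho^2\le5(\hat x_k-2+\rho)^2$ for $k\ge i$, so for $0<\alpha<1$
\[
\operatorname{Im}S(2-\rho+\ii\alpha\rho)\le\frac i{n\alpha\rho}+5\alpha\operatorname{Im}S(2+\ii\rho).
\]
On the other hand, $\operatorname{Im}S_{\rm sc}(2-\rho+\ii\alpha\rho)\ge c\sqrt\rho$ uniformly in $\alpha$, and $\operatorname{Im}S_{\rm sc}(2+\ii\rho)\le C\sqrt\rho$. Fixing $\alpha$ small and applying \eqref{BMP}, we get $\pp(\hat x_i\le2-2\rho)\le C_p(n\rho^{3/2})^{-p}$ for every $p$. This bound at $\rho=\min(b_0,1)$, combined with \eqref{LR}, also controls the larger deviations. Hence all moments of $n^{2/3}(\hat x_i-2)$ are bounded.
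\end{proof}

The last assertion and the convergence theorem of \cite{RRV} show that for all $n\ge1$ and $t>0$
\begin{equation}\label{TW}
X^n_1(t)=2\sqrt{\theta nt}+\sqrt{\theta t}\,n^{-1/6}\,\tau,
\end{equation}
where the law of $\tau$ depends only on $n$, has bounded second moment, and converges together with its mean as $n\to\infty$.

We record a consequence of Lemma \ref{L:loc}. If $0<d\le\ell$ and $y,u$ are real numbers with $|y-u|\ge d$, then $|z-u|/|y-u|\le1+|z-y|/d\le 2|z-y|/d$. Therefore
\begin{equation}\label{elem}
\frac1{|y-u|}\le\frac{2|z-y|}{d\,|z-u|},\qquad\Big|\frac1{y-u}-\frac1{z-u}\Big|\le\frac{2|z-y|^2}{d\,|z-u|^2}.
\end{equation}
So if an index set $I$ omits at most $m+2$ indices and $|y-x_k|\ge d$ for all $k\in I$, then
\begin{equation}\label{real}
\Big|\sum_{k\in I}\frac1{y-x_k}-1\Big|\le\frac{|z-y|^2}{\ell^2}\cdot\frac\Xi d,
\end{equation}
with $\Xi$ not depending on $y$, $d$ or $I$.

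\begin{proof}[Proof of Lemma \ref{L:J}]
By \eqref{secular},
\[
\frac{F(z)}{\theta t}-1=\Big(\frac z{\theta t}-2\Big)-\frac g{\theta t}-\Big(\sum_k\frac1{z-\mu_k}-1\Big)-\sum_k\frac{\xi_k/(\theta t)-1}{z-\mu_k}.
\]
Given $\mu$, the last sum has independent centered terms, and its conditional $L^p$ norm is at most $C_p(\sum_k|z-\mu_k|^{-2})^{1/2}$. Lemma \ref{L:loc} now gives $|F(z)/(\theta t)-1|\le\Xi/\ell$. The product formula for $F$ shows that
\[
\arg F(z)=\ell\int_J\frac{\dd u}{|z-u|^2}\in(0,\pi).
\]
Since $|\arg w|\le\pi|w-1|$ for $w\ne0$, the first claim follows. The second follows from $s_i\le\max(|z-\lambda_i|,|z-\mu_i|)^2\int_J|z-u|^{-2}\dd u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:gap}]
We use a variant of the integration by parts in \cite[Section 3]{GS2}. Fix $i\le m+1$. Let $p$ be the density of $x$, and put $\Delta=x_i-x_{i+1}$ and $\partial=\partial_{x_1}+\dots+\partial_{x_i}$. Then
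\begin{align*}
\partial\log p=\sum_{j\le i}\Big(\sum_{k>i}\frac\beta{x_j-x_k}-\frac{x_j}t\Big)
\ge\frac\beta\Delta+\sum_{j\le i}\Big(\sum_{k>i+1}\frac\beta{x_j+\ell-x_k}-\frac{x_j}t\Big)\ge\frac\beta\Delta-\frac\Xi\ell.
\end{align*}
The last step uses \eqref{real} with $d=\ell$ and the bound $|x_j/t-\beta|\le\Xi/\ell$.

The direction $\partial$ is parallel to all faces of the Weyl chamber except $\{\Delta=0\}$. As $\beta>3/2$, the function $\Delta^{-3/2}p$ vanishes on that face and $\ev\,\Delta^{-5/2}<\infty$. Thus $\int\partial(\Delta^{-3/2}p)=0$, which gives
\[
\Big(\beta-\frac32\Big)\ev\,\Delta^{-5/2}\le\ell^{-1}\,\ev\big[\Xi\,\Delta^{-3/2}\big]\le C\ell^{-1}\big(\ev\,\Delta^{-5/2}\big)^{3/5}.
\]
This proves the first claim. By \eqref{real} with $y=x_i$ and $d=G(x)$, the quantity in the second claim is at most $\Xi/G(x)$ in absolute value, and H\"older's inequality completes the proof.
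\end{proof}

\begin{proof}[Proof of Proposition \ref{P:static}]
Take $t=t_0$ and fix $n$ and $i\le m+1$. Condition on the levels below $n$ and on $\lambda_k$, $k\ne i$. By \eqref{kernel}, the conditional law $\nu$ of $s_i$ is proportional to $e^{\Phi}\gamma$, where $\Phi(0)=0$ and, with $y=\mu_i+s$,
\[
\Phi'(s)=\sum_{k\ne i}\frac1{y-\lambda_k}+(\theta-1)\sum_{k\ne i}\frac1{y-\mu_k}-\frac yt+\theta.
\]
For $i>1$ we set $\Phi=-\infty$ when $y\ge\mu_{i-1}$. Since $\theta\ge1$, the function $\Phi$ is concave on $[0,\infty)$.

Let $d=\min(G(\mu),\mu_i-\lambda_{i+1})$. For $0\le s\le d/2$ the point $y$ is at distance at least $d/2$ from $J_i$. By \eqref{Jid} the two sums in $\Phi'$ differ by at most $4/d$. By \eqref{real} the second sum is within $\Xi/d$ of $1$. Also $|y/t-2\theta|\le\Xi/\ell$. The leading terms cancel, and we obtain
\[
|\Phi'(s)|\le\kappa:=\Xi/d,\qquad0\le s\le d/2,
\]
with $\Xi\ge2$ a function of $\mu$. In particular, $\kappa$ depends only on $\mu$ and $\lambda_{i+1}$.

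It follows that $|\Phi(s)|\le\kappa s$ for $s\le1/\kappa$ and, by concavity, that $\Phi(s)\le\kappa s$ for all $s$. Hence $|e^{\Phi(s)}-1|\le\kappa se^{\kappa s}$ for all $s\ge0$. There is therefore $\kappa_0=\kappa_0(\theta)\in(0,1)$ such that
\begin{equation}\label{onestep}
H(\nu|\gamma)\le\frac{\operatorname{Var}_\gamma(e^\Phi)}{(\int e^\Phi\,\dd\gamma)^2}\le C\kappa^2\qquad\text{whenever }\kappa\le\kappa_0.
\end{equation}
Next, $d\ge G(\mu)-s_{i+1}$. Distinguishing whether or not $s_{i+1}\le G(\mu)/2$, we find $\min(\kappa,1)\le2(\Xi+s_{i+1})/G(\mu)$. Lemmas \ref{L:J} and \ref{L:gap} and H\"older's inequality yield
\begin{equation}\label{kap}
\ev\min(\kappa,1)^{9/4}\le C\ell^{-9/4}.
\end{equation}

Define the $(n,i)$ entry of $\tilde s$ to be $s_i$ if $\kappa\le\kappa_0$, and an auxiliary independent variable with law $\gamma$ otherwise. The bound on $\pp(\tilde s\ne s)$ follows from \eqref{kap}. Order the entries by increasing $n$ and, within a level, by \emph{decreasing} $i$. Then $X^N(t_0)$ and all entries preceding $(n,i)$ are measurable with respect to the conditioning above and the preceding auxiliary variables. By the chain rule, convexity and \eqref{onestep}, each entry contributes at most $C\,\ev\min(\kappa,1)^2\le C\ell^{-2}$ to the relative entropy.
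\end{proof}

\section{Dynamic limit theorems}\label{S4}

\subsection{The main estimate and heuristics}

The process $U^i$ differs from \eqref{Z} in three ways. The rates of its $K$ initial spacings are off by about $\ell^{-1}$. The drift of $U^i_0$ is off by about $\ell^{-1}$. The drifts of the other $K$ coordinates are off by the terms \eqref{delta}, typically of order $\ell^{-2}$. Summing squares suggests a relative entropy of order $(K+T)\ell^{-2}+KT\ell^{-4}$.

The difficulty is that \eqref{delta} can be much larger when two particles of one level come close, and this has to be excluded in the whole window at once. For $\eps\in(0,1]$ we therefore introduce, with $\inf\emptyset=\infty$, the stopping time
\[
\sigma=\inf\big\{t\in[0,T]:\ X^{n-1}_i(t_0+t)-X^n_{i+1}(t_0+t)\le\eps\ell\ \text{ for some }i\le m,\ N<n\le N+K\big\}.
\]

\begin{proposition}\label{P:main}
Let $K,T\le L\ell^2$, let $\eps\in(0,1]$, and let $N$ be large. There are processes $Y^1,\dots,Y^{m+1}$ and an event $\Omega$ with $\pp(\Omega^c)\le CK\ell^{-9/4}$ such that
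\begin{equation}\label{Hmain}
H\Big(\Law(X^N(t_0),Y)\,\Big|\,\Law(X^N(t_0))\otimes Q^{\otimes(m+1)}\Big)\le C\Big(\frac{K+T}{\ell^2}+\frac{KT}{\eps^4\ell^4}\Big),
\end{equation}
and such that, almost surely on $\Omega$:
\begin{enumerate}
\item[(a)] $U^i=Y^i$ on the boundary, for $i\le m+1$;
\item[(b)] $U^i=Y^i$ up to time $\sigma\wedge T$, for $i\le m$;
\item[(c)] $U^{m+1}\le Y^{m+1}$ everywhere.
\end{enumerate}
The constant $C$ depends only on $\beta,m,L$.
\end{proposition}

\begin{proof}
We work in the filtration of Lemma \ref{L:filt}, with the auxiliary variables of Proposition \ref{P:static} added to $\mathcal G_0$. Let $\Omega=\{\tilde s=s\}$. Denote the error terms of the subsolution $U^i$ by $D^i_j$, with $D^i_j(0)=0$. For $i\le m+1$ and $1\le j\le K$ put
\[
w^i_0(t)=U^i_0(t)-\theta t,\qquad w^i_j(t)=W^{N+j}_i(t_0+t)-W^{N+j}_i(t_0)-\mathbf 1_{\{i\le m\}}D^i_j(t\wedge\sigma).
\]
We claim that $w$ is a standard Brownian motion plus a small drift $\int_0^\cdot h\,\dd t$.

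By \eqref{DBM}, the drift of $w^i_0$ is $\theta\big(\sum_{k\ne i}(X^N_i-X^N_k)^{-1}-1\big)$. Its second moment is at most $C\ell^{-2}$ by Lemma \ref{L:gap}. Now let $j\ge1$ and $i\le m$. Before time $\sigma$, on level $n=N+j$, the particle $\lambda_i$ is at distance more than $\eps\ell$ from $J_i$. If $\theta=1$, this means that $D^i_j(t\wedge\sigma)=0$. If $\theta>1$, then \eqref{elem} and Lemmas \ref{L:loc} and \ref{L:J} give
\[
\mathbf 1_{\{t<\sigma\}}\,\delta^n_i(t_0+t)\le\frac{4|z-\lambda_i|^2}{(\eps\ell)^2}\int_J\frac{\dd u}{|z-u|^2}\le\frac\Xi{(\eps\ell)^2}.
\]
Altogether, $\ev\int_0^T|h|^2\dd t\le CT\ell^{-2}+CKT(\eps\ell)^{-4}$.

By \eqref{Gir}, Proposition \ref{P:static} and the chain rule, the right-hand side of \eqref{Hmain} bounds the entropy of $\Law(X^N(t_0),\tilde s,w)$ relative to the product of $\Law(X^N(t_0))$, $\gamma^{\otimes(m+1)K}$ and Wiener measure. Set $Y^i=\Psi(\tilde s^{\,i},w^i)$, where $\tilde s^{\,i}$ consists of the entries of $\tilde s$ with particle index $i$. Then \eqref{Hmain} holds. Since finite entropy implies absolute continuity, each $Y^i$ is almost surely a solution.

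Property (a) holds by construction. For $i\le m$, the process $U^i$ is a solution driven by $w^i$ up to time $\sigma\wedge T$, whereas $U^{m+1}$ is a subsolution driven by $w^{m+1}$. Lemma \ref{L:comp} gives (b) and (c).
\end{proof}

Put $G_i=X^N_i(t_0)-X^N_{i+1}(t_0)$. By (b), (c) and the continuity of paths, on $\Omega\cap\{\sigma\le T\}$ there are $i\le m$ and $1\le j\le K$ with
\begin{equation}\label{hit}
G_i+Y^i_{j-1}(\sigma)-Y^{i+1}_j(\sigma)\le\eps\ell.
\end{equation}
Thus $\sigma$ can be controlled through $Y$, whose law is comparable to that of \eqref{Z}. Only an upper bound on particle $m+1$ is needed, and this is what closes the argument.

\subsection{Windows below the critical size}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\eta=(K+T)/\ell^2$. We may assume that $\eta\le1$ and, since $\eta\ge\ell^{-2}$, that $N$ is large. Apply Proposition \ref{P:main} with $L=1$ and $\eps=\eta^{1/4}$, and note that $\eps\ell\ge1$. The entropy \eqref{Hmain} is at most $C\eta$. By \eqref{ent}, the two laws in \eqref{Hmain} are within $C\sqrt\eta$ in total variation.

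Let $M_i=\max_{j,t}|Y^i_j(t)-j-\theta t|$. Lemma \ref{L:field}(a) and Lemma \ref{L:gap} give
\[
\pp(M_i>\eps\ell)\le C\sqrt\eta+\frac{C(K+T)}{(\eps\ell)^2}\le C\sqrt\eta,\qquad\pp(G_i\le5\eps\ell)\le C\eps^{5/2}\le C\sqrt\eta.
\]
Outside these events, for $i\le m+1$, the left-hand side of \eqref{hit} is at least $5\eps\ell-1-2\eps\ell>\eps\ell$. Since $\pp(\Omega^c)\le C\eta$, we conclude that $\Omega\cap\{\sigma=\infty\}$ has probability at least $1-C\sqrt\eta$. On this event $U^i=Y^i$ for all $i\le m$.
\end{proof}

\subsection{Windows of the critical size}

Let $K=\lceil L\ell^2\rceil$ with $L\ge1$ fixed, and let $T=K/\theta$. For an array $f=(f_j(t))$, interpolated linearly in $j$, define on $[0,1]^2$
\begin{equation}\label{bar}
\bar f(u,v)=\frac{f_{uK}(vK/\theta)-(u+v)K}{\sqrt K},\qquad\pi(u,v)=(u-u\wedge v,\ v-u\wedge v).
\end{equation}
The map $\pi$ projects along diagonals onto the set $\Lambda=\{uv=0\}$, which is the rescaled boundary. We say that a sequence of random arrays $f$ is \emph{regular} if the $\frac49$-H\"older seminorms of $\bar f$ are tight and $\sup|\bar f-\bar f\circ\pi|\to0$ in probability. Lemma \ref{L:field} states that $Z$ is regular. Regularity is preserved under contiguity.

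\begin{proof}[Proof of Theorem \ref{T2}(a)]
By enlarging the window we may take $K$ and $T$ as above. For fixed $\eps$ the entropy \eqref{Hmain} is bounded, and $\pp(\Omega^c)\to0$. By \eqref{ent}, the first law in \eqref{Hmain} is contiguous with respect to the second, so each $Y^i$ is regular. In view of Proposition \ref{P:main}(b), it suffices to prove
\begin{equation}\label{goal}
\lim_{\eps\to0}\limsup_{N\to\infty}\pp(\sigma\le T)=0.
\end{equation}

We first look at the boundary. For $i\le m$ define on $\Lambda$ the function
\[
\Gamma_i=G_i/\sqrt K+\bar U^i-\bar U^{i+1}.
\]
It is the interpolated gap between the particles $i$ and $i+1$ of one level, divided by $\sqrt K$, and it does not depend on $\eps$. By Lemma \ref{L:gap}, $\pp(\Gamma_i(q)\le a)\le Ca^{5/2}$ for every $q\in\Lambda$. By Proposition \ref{P:main}(a) with $\eps=1$, the $\frac49$-H\"older seminorms of $\Gamma_i$ are tight.

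If this seminorm is at most $M$ and $\min\Gamma_i\le a\le M$, then the set $\{\Gamma_i\le2a\}\subset\Lambda$ has length at least $(a/M)^{9/4}$. Its expected length is at most $Ca^{5/2}$. By Markov's inequality the event in question has probability at most $CM^{9/4}a^{1/4}$. Hence
\begin{equation}\label{bgap}
\lim_{a\to0}\limsup_{N\to\infty}\pp\big(\min\nolimits_\Lambda\Gamma_i\le a\big)=0.
\end{equation}

Now fix $\eps$. By the regularity of $Y^i$ and $Y^{i+1}$ and Proposition \ref{P:main}(a), on $\Omega$
\[
K^{-1/2}\big(G_i+Y^i_{j-1}(t)-Y^{i+1}_j(t)\big)=\Gamma_i\big(\pi(j/K,\theta t/K)\big)+o(1),
\]
where the error tends to $0$ in probability, uniformly in $j$ and $t$. Since $\ell\le\sqrt K$, inequality \eqref{hit} gives
\[
\limsup_{N\to\infty}\pp(\sigma\le T)\le\sum_{i\le m}\limsup_{N\to\infty}\pp\big(\min\nolimits_\Lambda\Gamma_i\le2\eps\big).
\]
Thus \eqref{goal} follows from \eqref{bgap}.
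\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Theorem \ref{T2}(a) with $m=i$, with $N'=N-\lceil4R\ell^2\rceil$ in place of $N$, and with $L=8R+1$. It shows that the corresponding array $U^i$ is regular. For large $N$ and $|u|,|v|\le R$, the pairs $(n,t)$ associated with $(u,v)$ and with $(0,v-u)$ both lie in this window. Their values of $n-\theta t$ differ by at most $1$, so their rescaled images under $\pi$ are within $O(1/K)$ of each other. By regularity, the values of $X^n_i(t)-n-\theta t$ at the two pairs differ by $o(\ell)$ in probability, uniformly in $u$ and $v$. Finally, throughout the window,
\begin{equation}\label{parab}
2\sqrt{\theta nt}=n+\theta t-\frac{(n-\theta t)^2}{4N}+O(1),
\end{equation}
and the quadratic terms at the two pairs differ by $o(1)$. This proves \eqref{slow}. The second assertion follows from \eqref{slow} and \cite[Theorem 1.6]{GXZ}.
\end{proof}

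\subsection{Optimality of the window}

The obstruction is the quadratic term in \eqref{parab}, which is absent from \eqref{Z}.

\begin{proof}[Proof of Theorem \ref{T2}(b)]
If $\eta_N\to0$, then Theorem \ref{T1} applies. Suppose that $\eta_N\ge2c>0$ along a subsequence, and let $k=\lfloor c\ell^2\rfloor$. Then $K\ge k$ or $T\ge k/\theta$. Consider the statistic $V(f)=(f_k(0)-k)/\ell$ in the first case and $V(f)=(f_0(k/\theta)-k)/\ell$ otherwise.

Under $Q$ it has mean $0$ and variance at most $c/\theta$. On the other hand, \eqref{TW} and \eqref{parab} show that in $L^2$
\[
V(U^1)=-c^2/4+\tau'-\tau+o(1),
\]
where $\ev(\tau'-\tau)\to0$ and $\|\tau'-\tau\|_{L^2}$ is bounded by a constant depending only on $\beta$. By the Cauchy--Schwarz inequality,
\[
\big|\ev V(U^1)-\ev V(Z)\big|^2\le2\,\TV(\Law(U^1),Q)\,\big(\ev V(U^1)^2+\ev V(Z)^2\big).
\]
Hence the distance stays bounded away from $0$ along the subsequence.

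If $\eta_N\to\infty$, then $c$ is arbitrary. By Chebyshev's inequality, the event $\{V<-c^2/8\}$ has probability at least $1-Cc^{-4}-o(1)$ for $U^1$ and at most $Cc^{-3}$ for $Z$. Letting $c\to\infty$ finishes the proof.
\end{proof}

\section{Appendix: Properties of the stationary system}\label{S5}

The first lemma is a Burke property. For $\beta\ge4$ its content is in \cite[Section 5]{GS2}; see also \cite{OO}. We include a proof for all $\beta\ge2$, following the reversibility argument of \cite{HW,OY}.

\begin{lemma}\label{L:Burke}
The system \eqref{Z} has a unique strong solution. For each $j$, the process $Z_j-Z_j(0)$ is a Brownian motion with drift $\theta$. For each $t$, the spacings at time $t$ are i.i.d.\ with law $\gamma$. For each $(j,t)$, the array $(Z_{j+k}(t+r)-Z_j(t))_{k,r\ge0}$ has the law of $Z$.
\end{lemma}

\begin{proof}
The spacing $R=Z_1-Z_0$ has to solve $\dd R=\dd A-\theta\,\dd t+\dd(B_1-B_0)$, where $A$ is a push for $R$ with $A(0)=0$. A weak solution is obtained by Girsanov's theorem from $\sqrt2$ times a Bessel process of dimension $\theta$, see \cite[Chapter XI]{RY}. Pathwise uniqueness holds by Lemma \ref{L:comp}, so the solution is strong. It is a one-dimensional diffusion with speed measure proportional to $\gamma$, instantaneously reflected at $0$ if it reaches $0$. Started from $\gamma$, it is stationary and reversible.

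The process $V=B_0+B_1$ is independent of $R$, and
\begin{align*}
2Z_0(t)&=V(t)+\theta t+A(t)-(R(t)-R(0)),\\
2(Z_1(t)-Z_1(0))&=V(t)+\theta t+A(t)+(R(t)-R(0)).
\end{align*}
Here $A$ is an integral of $1/R$ or a local time of $R$, so time reversal preserves its form. On $[0,t]$, replace $(R,V)$ by $(R(t-\cdot),V(t)-V(t-\cdot))$, which has the same law. This turns the pair $(R(0),Z_0)$ into $(R(t),Z_1(t)-Z_1(t-\cdot))$. Thus $Z_1-Z_1(0)$ is, on $[0,t]$, a Brownian motion with drift $\theta$ independent of $R(t)$.

The process $Z_1-Z_1(0)$ is also independent of the higher initial spacings and of $B_2,B_3,\dots$. We can therefore iterate the construction, and the system above level $1$ is a copy of \eqref{Z}. Its spacings at time $t$ are functions of data independent of $R(t)$. By induction, the spacings at time $t$ are i.i.d.\ with law $\gamma$. They are independent of the future increments of the $B_j$, which gives invariance under time shifts.
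\end{proof}

Next we show that the fluctuations along the characteristic direction are at most of order $k^{1/3}$. Bounds of this order for diffusions with smooth interactions were proved by other means in \cite{LNS}. Our proof uses the multilevel process itself. The idea of combining a one-sided inequality with matching asymptotics comes from \cite{CFP}.

\begin{proposition}\label{P:KPZ}
For all $\beta\ge2$ and $k\ge1$ we have $\ev\,|Z_k(k/\theta)-2k|\le Ck^{1/3}$.
\end{proposition}

\begin{proof}
Take $B_j=W^j_1$ for $j\ge1$, and choose $B_0$ and the initial spacings independently of $X$ and $W$. Then $X^1_1=B_1\le Z_1$ and $X^j_1(0)=0\le Z_j(0)$. Since $(X^j_1)_{j\ge1}$ is a subsolution, Lemma \ref{L:comp} gives $X^k_1\le Z_k$. By Lemma \ref{L:Burke}, $\ev Z_k(k/\theta)=2k$. Therefore, with both processes evaluated at time $k/\theta$,
\[
\ev|Z_k-2k|\le\ev(Z_k-X^k_1)+\ev|X^k_1-2k|\le2\,\ev|X^k_1-2k|.
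\]
The right-hand side is at most $Ck^{1/3}$ by \eqref{TW}.
\end{proof}

\begin{lemma}\label{L:field}
Define $\bar Z$ by \eqref{bar}, for any integer $K\ge1$.
\begin{enumerate}
\item[(a)] The $\frac49$-H\"older seminorm of $\bar Z$ is bounded in $L^2$, uniformly in $K$. Consequently, for all $K\ge1$ and $T\ge0$,
\[
\ev\max_{j\le K,\,t\le T}|Z_j(t)-j-\theta t|^2\le C(K+T).
\]
\item[(b)] As $K\to\infty$, $\sup|\bar Z-\bar Z\circ\pi|\to0$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{L:Burke}, the increments of $Z_j(t)-j-\theta t$ are Brownian in $t$, and in $j$ they are sums of centered i.i.d.\ Gamma variables. Hence $\|\bar Z(q)-\bar Z(q')\|_{L^p}\le C_p|q-q'|^{1/2}$ for all $p\ge2$ and $q,q'\in[0,1]^2$. Kolmogorov's criterion gives the first claim of (a). The second follows by using the first with $\lceil K+\theta T\rceil$ in place of $K$, as $\bar Z(0,0)=0$.

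By Lemma \ref{L:Burke} and Proposition \ref{P:KPZ},
\[
\ev\,|Z_{j+k}(t+k/\theta)-Z_j(t)-2k|\le CK^{1/3}=o(\sqrt K),\qquad 0\le k\le K.
\]
Together with (a), which absorbs the rounding to integers, this shows that $\bar Z(q)-\bar Z(\pi(q))\to0$ in probability for each $q$. Since $\pi$ is Lipschitz, (a) makes the convergence uniform.
\end{proof}

\end{document}
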